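\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Quadratic twists of long Dirichlet polynomials]{A short proof of the Conrey--Rodgers formula for quadratic twists of long Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Lindel\"of Hypothesis, Conrey and Rodgers averaged Dirichlet polynomials of length up to $D^{2-\epsilon}$ over quadratic characters of conductor about $D$, and found the 0- and 1-swap terms of the moment recipe. We give a short proof of their theorem, including its uniformity in the twist. The proof rests on quadratic reciprocity, the functional equation for primitive characters, and Cauchy's integral formula. It also allows the imaginary parts of the shifts to be as large as any fixed power of $D$.
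\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This note gives a new proof of the asymptotic formula of Conrey and Rodgers \cite[Theorem 1]{CoRo} for
$$
\sum_{d\ge1}\mu^2(2d)\Psi(d/D)\sum_{n\ge1}W(n/N)\frac{\tau_A(n)\chi_{8d}(n\ell)}{\sqrt n},
$$
where $\Psi$ and $W$ are smooth cutoffs and $\tau_A$ is a shifted divisor function. The formula is Theorem \ref{thm:main} below. We deduce it from Theorem \ref{thm:E}, which continues analytically a Dirichlet series formed from the errors of the recipe.

\subsection{Background}

The recipe of \cite{CFKRS} predicts a shifted moment of $L$-functions as a sum of terms, in each of which some shifts are negated, or ``swapped''. For a Dirichlet polynomial of length $D^\eta$ one expects to see the terms with at most $\eta$ swaps. The theorem of \cite{CoRo} confirms this for quadratic characters when $\eta<2$. Other families are treated in \cite{BaTu,CoFa,HaNg}.

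The proof in \cite{CoRo} applies Soundararajan's Poisson formula \cite{Sou} and extracts a main term from the square frequencies. That term is then matched with the recipe by identities between Euler factors and between gamma factors.

The closest work to ours is that of \v{C}ech \cite{Ce}, who found a simpler route through multiple Dirichlet series, in the tradition of \cite{GoHo,DGH}. There the swap terms come from the diagonal term by functional equations, and we adopt that idea. To continue his series, \v{C}ech uses a functional equation for imprimitive characters, Soundararajan's evaluation of the Gauss sums appearing in it, Bochner's tube theorem, and a computation of convex hulls of polyhedra. His region of continuation is larger than ours and has further applications, and his results are unconditional for up to four shifts. He treats $\ell=1$, and notes that uniformity in $\ell$ presents difficulties.

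We replace these tools by one statement about a weighted first moment of \emph{primitive} $L$-functions, Proposition \ref{prop:Y}, which we use twice. Applied to the sum over $n$, it gives the error term, with its dependence on $\ell$. Applied to the sum over $d$, after all shifts but one have been moved far to the right, it identifies the 1-swap terms without any calculation of a residue.

Proposition \ref{prop:Y} is proved by the contour integral that usually gives an approximate functional equation \cite[Theorem 5.3]{IK}. It is thus a form of Jutila's method for the first moment \cite{Ju}, and also an explicit case of the convexity principle used in \cite{DGH}. Sharper results on twisted first moments are in \cite{Yo,GaZh}, but we do not need them. Apart from basic complex analysis and the divisor bound, we use only the facts recalled in Section \ref{subsec:characters}.

\section{Setup and results}

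\subsection{Long Dirichlet polynomials}

Fix $k\ge1$. For a multiset $A=\{\alpha_1,\dots,\alpha_k\}$ of complex numbers, which we also regard as a point of $\mathbb C^k$, put
$$
\tau_A(n)=\sum_{n_1\cdots n_k=n}n_1^{-\alpha_1}\cdots n_k^{-\alpha_k},
\qquad
\mathcal L_A(s,\chi)=\prod_{j=1}^kL(s+\alpha_j,\chi).
$$
Write $\|A\|=1+\max_j|\alpha_j|$ and $A_s=\{\alpha_1+s,\dots,\alpha_k+s\}$, so that $\tau_{A_s}(n)=\tau_A(n)n^{-s}$.

Let $\Psi$ and $W$ be fixed smooth functions on $(0,\infty)$. We suppose that $\Psi$ has compact support and that $x^jW^{(j)}(x)\ll_j(1+x)^{-2}$ for all $j\ge0$. The Mellin transform $\breve W(s)=\int_0^\infty W(x)x^{s-1}dx$ is holomorphic for $0<\Re s<2$, the transform $\breve\Psi$ is entire, and both decay rapidly in closed vertical strips of their domains.

Throughout, $\ell$ is an odd positive integer and $\sum^\flat$ denotes a sum over the squarefree $d\ge1$ with $(d,2\ell)=1$. Since $\chi_{8d}(\ell)=0$ when $(d,\ell)>1$, the sum in the introduction is
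$$
\mathcal S_A(D;\ell):=\sumb_d\Psi\Big(\frac dD\Big)\sum_{n\ge1}W\Big(\frac nN\Big)\frac{\tau_A(n)\chi_{8d}(n\ell)}{\sqrt n}.
$$

\subsection{Quadratic characters and $L$-functions}
\label{subsec:characters}

See \cite[Ch.~9--10]{MV} for the following classical facts. The primitive real characters are the Kronecker symbols $\chi_f=(\frac f\cdot)$, where $f$ is a fundamental discriminant; we include $f=1$. For odd $m\ge1$, let $m^*$ be the squarefree integer $\equiv1\pmod4$ for which $m/|m^*|$ is a square. Quadratic reciprocity states that
\begin{equation}\label{eq:recip}
\chi_{m^*}(n)=\Big(\frac n{|m^*|}\Big)\qquad(n\ge1).
\end{equation}

For a nonzero integer $g$ put
$$
X_g(s)=\Big(\frac{|g|}\pi\Big)^{1/2-s}\frac{\Gamma\big(\frac{1-s+\mathfrak a}2\big)}{\Gamma\big(\frac{s+\mathfrak a}2\big)},
$$
where $\mathfrak a=0$ if $g>0$ and $\mathfrak a=1$ if $g<0$. For a fundamental discriminant $f$ we have
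\begin{equation}\label{eq:fe}
L(s,\chi_f)=X_f(s)L(1-s,\chi_f).
\end{equation}
We cancel poles with the function
$$
\rho(s)=\frac{s-1}{s+1}.
$$
It is holomorphic and bounded for $\Re s\ge-1/2$, and $|\rho(s)|\gg_\delta1$ when $|s-1|\ge\delta$. Stirling's formula and the convexity bound give
\begin{align}
X_g(s)&\ll(|g|(1+|s|))^{1/2-\Re s}&&(-1/4\le\Re s\le3/4),\label{eq:stirling}\\
\rho(s)L(s,\chi_f)&\ll|f|(1+|s|)&&(\Re s\ge-1/4).\label{eq:convexity}
\end{align}

As in \cite{CoRo}, we assume throughout the Lindel\"of Hypothesis, that $L(1/2+it,\chi_f)\ll_\epsilon(|f|(1+|t|))^\epsilon$ for all fundamental discriminants $f$. By the Phragm\'en--Lindel\"of principle and the divisor bound, every real character $\chi$ modulo $Q$ then satisfies
\begin{equation}\label{eq:LH}
\rho(s)L(s,\chi)\ll_\epsilon(Q(1+|s|))^\epsilon\qquad(\Re s\ge1/2).
\end{equation}
The factor $\rho(s)$ may be omitted if $\chi$ is not principal.

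\subsection{The 0- and 1-swap terms}

For $B=\{\beta_1,\dots,\beta_k\}$ and $(d,2\ell)=1$, let
$$
\mathcal B^{(2d)}(B;\ell)=\sum_{\substack{(n,2d)=1\\ n\ell=\square}}\frac{\tau_B(n)}{\sqrt n}.
$$
This converges absolutely when all $\Re\beta_j>0$, and it continues meromorphically to $\Re\beta_j>-1/4$ by Lemma \ref{lem:B} below. Let $B^{[j]}$ be $B$ with $\beta_j$ replaced by $-\beta_j$. The terms of the recipe with at most one swap add up to
$$
\mathcal R_d(B):=\mathcal B^{(2d)}(B;\ell)+\sum_{j=1}^kX_{8d}(\tfrac12+\beta_j)\,\mathcal B^{(2d)}(B^{[j]};\ell).
$$
Individual terms have poles where two shifts coincide, but we check in Section \ref{subsec:polar} that $\mathcal R_d$ is holomorphic when all $\Re\beta_j$ lie in $(0,1/4)$.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Assume the Lindel\"of Hypothesis. Fix $0<a<1/4$, $C>0$ and $\epsilon>0$, and let $D$ be sufficiently large. Uniformly for $N\ge1$, for odd $\ell\ge1$, and for shifts with $|\Re\alpha_j|\le C/\log D$ and $|\Im\alpha_j|\le D^C$,
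$$
\mathcal S_A(D;\ell)=\sumb_d\Psi\Big(\frac dD\Big)\frac1{2\pi i}\int_{(a)}\breve W(s)N^s\,\mathcal R_d(A_s)\,ds+O\big(N^{1/4}D^{1/2+\epsilon}\ell^{1/4}\big).
$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{CoRo}, where the shifts have positive real parts and bounded imaginary parts, and the error term has $\ell^{1/4+\epsilon}$ in place of $\ell^{1/4}$. The extension to imaginary parts $\ll D$ was anticipated there.
\end{remark}

For the second result, put
$$
\theta(w)=\max\Big(0,\frac{1-\Re w}2\Big),
$$
and for $0<\Re\beta_j<1/4$ and $\Re w>1$ define
$$
E(B,w)=\sumb_d\frac{\chi_{8d}(\ell)\mathcal L_B(\frac12,\chi_{8d})-\mathcal R_d(B)}{d^w}.
$$

\begin{theorem}\label{thm:E}
Assume the Lindel\"of Hypothesis. Then $E$ extends holomorphically to
$$
\mathcal U=\{(B,w):\ \theta(w)<\Re\beta_j<1/4\text{ for all }j\}.
$$
If $\delta>0$ and $\theta(w)+\delta\le\Re\beta_j\le1/4-\delta$ for all $j$, then
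\begin{equation}\label{eq:Ebound}
E(B,w)\ll_{k,\delta,\epsilon}\ell^{1/4}\|B\|^\epsilon(1+|w|).
\end{equation}
\end{theorem}

All our regions are defined by strict inequalities between real parts. A bound \emph{in} a region is always meant as in \eqref{eq:Ebound}: it holds for every $\epsilon>0$, uniformly where the defining inequalities hold with $\delta$ to spare, and the constant depends only on $k$, $\delta$ and $\epsilon$. A condition on $\beta_j$ applies to every $j$ unless we say otherwise.

\section{Preliminaries}

\subsection{Analytic continuation of two Euler products}

The first lemma is a variant of \cite[Lemma 1 and Section 5.2]{CoRo}. Write
$$
\zeta_B=\prod_{1\le i\le j\le k}\zeta(1+\beta_i+\beta_j).
$$

\begin{lemma}\label{lem:B}
In the region $\Re\beta_j>-1/4$, $\Re w>1/2$ there are holomorphic functions $\mathcal C_d(B)\ll(d\ell)^\epsilon$ and $H(B,w)\ll\ell^\epsilon$ such that
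$$
\mathcal B^{(2d)}(B;\ell)=\zeta_B\,\mathcal C_d(B),
\qquad
\sumb_d\frac{\mathcal C_d(B)}{d^w}=\zeta(w)H(B,w),
$$
for $\Re\beta_j>0$ and for $\Re w>1$ respectively.
\end{lemma}

\begin{proof}
We have $\mathcal B^{(2d)}(B;\ell)=\prod_{p\nmid2d}b_p$, where $b_p$ is the sum of $\tau_B(p^\nu)p^{-\nu/2}$ over the $\nu\ge0$ with the same parity as the exponent of $p$ in $\ell$. Put $\xi_p=\prod_{i\le j}(1-p^{-1-\beta_i-\beta_j})$. Suppose that $\Re\beta_j\ge-1/4+\delta$. Then $b_p\ll1$ and $\xi_p=1+O(p^{-1/2-2\delta})$. For $p\nmid\ell$ we have
$$
b_p=1+\sum_{i\le j}p^{-1-\beta_i-\beta_j}+O(p^{-1-4\delta}),
$$
and so $\xi_pb_p=1+O(p^{-1-4\delta})$. Take
$$
\mathcal C_d=\prod_{p\mid2d}\xi_p\prod_{p\nmid2d}\xi_pb_p,
\qquad
H=\prod_p(1-p^{-w})h_p,
$$
where $h_2=\xi_2$, $h_p=\xi_pb_p$ for $p\mid\ell$, and $h_p=\xi_pb_p+\xi_pp^{-w}$ otherwise. Both identities follow by multiplying out. If $\Re w\ge1/2+\delta$, the factors of $H$ are $1+O(p^{-1-2\delta})$ for $p\nmid2\ell$ and $O(1)$ for $p\mid2\ell$. The holomorphy and the bounds follow.
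\end{proof}

\begin{lemma}\label{lem:T}
For a real character $\chi$ modulo $Q$ and $\Re\beta_j>1/2$, let
$$
T(B,\chi)=\sum_{r\ge1}\frac{\mu^2(r)\chi(r)\tau_B(r)}{\sqrt r}.
$$
Then $T(B,\chi)\prod_j\rho(\frac12+\beta_j)$ extends holomorphically to the region $\Re\beta_j>0$, and is $\ll(Q\|B\|)^\epsilon$ in that region.
\end{lemma}

\begin{proof}
The Euler factor of $T$ at $p$ is $1+\chi(p)\sum_jp^{-1/2-\beta_j}$. Hence $T(B,\chi)$ is $\mathcal L_B(\frac12,\chi)$ times an Euler product whose factors are $1+O(p^{-1-2\delta})$ for $\Re\beta_j\ge\delta$. Now apply \eqref{eq:LH}.
\end{proof}

\subsection{Removing polar factors}
\label{subsec:polar}

The following use of the maximum principle is familiar from work on shifted moments; see for instance \cite{Yo}.

\begin{lemma}\label{lem:divide}
Let $\lambda$ be one of the functions $w$, $w+\beta_j$, or $1+\beta_i-\beta_j$ with $i<j$. Suppose that $G(B,w)$ is holomorphic in a region and vanishes where $\lambda=1$. Then $G/\rho(\lambda)$ is holomorphic there. At the center of any closed ball of radius $\delta$ in the region, it is $O_\delta(\max|G|)$, the maximum being taken over the ball.
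\end{lemma}

\begin{proof}
Holomorphy is clear on taking $\lambda$ as a coordinate. The bound is immediate if $|\lambda-1|\ge\delta/2$ at the center. If not, move one variable occurring in $\lambda$ around a circle of radius $\delta$. On this circle $|\lambda-1|\ge\delta/2$, and the maximum principle applies.
\end{proof}

If $G$ vanishes on several of these hyperplanes, we may divide by the corresponding factors in turn, since by continuity each quotient vanishes on the remaining hyperplanes.

Put $\Delta(B)=\prod_{i<j}\rho(1+\beta_i-\beta_j)$, and note that $|\rho(1+x)|\asymp|\rho(1-x)|$ for $|\Re x|\le1/4$. By \eqref{eq:stirling} and \eqref{eq:LH}, in the region $0<\Re\beta_j<1/4$ we have
\begin{equation}\label{eq:zetabounds}
\zeta_B\ll1,\qquad X_{8d}(\tfrac12+\beta_j)\ll1,\qquad\Delta(B)\zeta_{B^{[j]}}\ll\|B\|^\epsilon,
\end{equation}
and all three functions are holomorphic. So $\Delta\mathcal R_d$ is holomorphic and $\ll(d\ell\|B\|)^\epsilon$ in this region. It vanishes where $\beta_i=\beta_j$, because $(\beta_i-\beta_j)\mathcal R_d(B)$ changes sign when $\beta_i$ and $\beta_j$ are exchanged. By Lemma \ref{lem:divide}, $\mathcal R_d$ itself is holomorphic and $\ll(d\ell\|B\|)^\epsilon$. In particular the integrals in Theorem \ref{thm:main} converge, and the series $E(B,w)$ converges absolutely and is holomorphic for $\Re w>1$.

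\subsection{An outline of the proof}

Write $E=Z-Z_0-Z_1-\dots-Z_k$, where by Lemma \ref{lem:B}
\begin{align}
Z(B,w)&:=\sumb_d\frac{\chi_{8d}(\ell)\mathcal L_B(\frac12,\chi_{8d})}{d^w},\notag\\
Z_0(B,w)&:=\sumb_d\frac{\mathcal B^{(2d)}(B;\ell)}{d^w}=\zeta_B\,\zeta(w)H(B,w),\label{eq:Z0}\\
Z_j(B,w)&:=X_8(\tfrac12+\beta_j)\,Z_0(B^{[j]},w+\beta_j)\qquad(1\le j\le k).\label{eq:Zj}
\end{align}
These formulas already continue $Z_0$ and $Z_j$, with poles in $w$ at $1$ and $1-\beta_j$ respectively. In Section \ref{sec:continuation} we continue $Z$ and find the same possible poles in $w$. In Section \ref{sec:comparison} we show that the residues agree. By the identity theorem it is enough to do so on any convenient open set of shifts. Theorem \ref{thm:main} then follows by Mellin inversion.

\section{Analytic continuation}
\label{sec:continuation}

\subsection{A weighted first moment}

Let $f$ be a fundamental discriminant, let $\kappa=\pm1$, and let $\chi$ be a real character whose modulus $Q$ is divisible by $2f$. If $r\equiv\kappa\pmod4$ is positive, squarefree and coprime to $Q$, then $\kappa fr=fr^*$ is a fundamental discriminant. Summing over these $r$, define
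$$
Y(B,w)=Y_{f,\kappa,\chi}(B,w)=\sum_{r\equiv\kappa\,(4)}\frac{\mu^2(r)\chi(r)\tau_B(r)}{\sqrt r}L(w,\chi_{\kappa fr})
$$
for $\Re\beta_j>1/2$ and $\Re w>1$. Its poles will be cancelled by
$$
P(B,w)=\rho(w)\prod_{j=1}^k\rho(\tfrac12+\beta_j)\rho(w+\beta_j).
$$

\begin{prop}\label{prop:Y}
The function $F=PY$ extends holomorphically to the region $\Re w>0$, $\Re\beta_j>\theta(w)$, and in this region
$$
F(B,w)\ll|f|^{\theta(w)}(Q\|B\|)^\epsilon(1+|w|).
$$
\end{prop}

\begin{proof}
We may suppose that $0<\delta\le\epsilon\le1/8$. By \eqref{eq:convexity}, the series for $F$ converges absolutely for $\Re\beta_j>2$ and $\Re w>-1/4$, where it is holomorphic and $\ll|f|(1+|w|)$.

\textbf{Step 1.} Let $\Re w>1$, and expand $L(w,\chi_{\kappa fr})$ as a Dirichlet series. By \eqref{eq:recip} its coefficients are $\chi_f(m)(\frac mr)$. Detecting $r\equiv\kappa\pmod4$ by $\frac12(1+\kappa(\frac{-4}r))$ gives
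$$
Y(B,w)=\frac12\sum_{m\ge1}\frac{\chi_f(m)}{m^w}\Big(T\big(B,\chi\cdot(\tfrac{4m}\cdot)\big)+\kappa\,T\big(B,\chi\cdot(\tfrac{-4m}\cdot)\big)\Big).
$$
The characters here are real and have modulus $4mQ$. By Lemma \ref{lem:T}, $F$ extends holomorphically to the region $\Re w>1$, $\Re\beta_j>0$, and in that region
\begin{equation}\label{eq:step1}
F(B,w)\ll(Q\|B\|)^\epsilon.
\end{equation}

\textbf{Step 2.} Let $\Re z=-\delta$ and $\Re\beta_j>2$. Apply \eqref{eq:fe} to each term of $Y(B,z)$. Since $X_{\kappa fr}(z)=X_{\kappa f}(z)r^{1/2-z}$, we obtain $Y(B,z)=X_{\kappa f}(z)Y(B_{z-1/2},1-z)$, that is,
\begin{equation}\label{eq:step2}
F(B,z)=\frac{\rho(z)}{\rho(1-z)}X_{\kappa f}(z)F(B_{z-1/2},1-z).
\end{equation}

\textbf{Step 3.} For $0<\Re w<1+\delta$ and $\Re\beta_j>3$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
F(B,w)=\frac1{2\pi i}\bigg(\int_{(1+\delta)}-\int_{(-\delta)}\bigg)F(B_{(w-z)/2},z)\,|f|^{(z-w)/2}\,\frac{e^{(z-w)^2}}{z-w}\,dz.
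\end{equation}
Insert \eqref{eq:step2} in the second integral, which then involves $F(B_{(w+z-1)/2},1-z)$. In both integrals the last argument of $F$ now has real part $1+\delta$, and the shifts have real parts
$$
\Re\beta_j-\frac{1+\delta-\Re w}2.
$$
These are at least $\delta/2$ as soon as $\Re\beta_j\ge\theta(w)+\delta$, so \eqref{eq:step1} applies. Using \eqref{eq:stirling} as well, we see that both integrands are then
$$
\ll|f|^{(1+\delta-\Re w)/2}(Q\|B\|)^\epsilon(1+|z|+|w|)^{1/2+\delta+\epsilon}\,\frac{e^{-(\Im z-\Im w)^2}}{|z-w|}.
$$
Thus \eqref{eq:cauchy} continues $F$ holomorphically to $0<\Re w<1+\delta$, $\Re\beta_j>\theta(w)+\delta$. As $|f|\le Q$, it also gives the required bound, with $2\epsilon$ for $\epsilon$, when $\Re w\le1+\delta/2$. For larger $\Re w$ use \eqref{eq:step1}.

Finally let $\delta\to0$. The various continuations are consistent, since the overlap of any two of their domains is convex and contains points with all $\Re\beta_j>3$.
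\end{proof}

\subsection{Continuing $Z$}

For an odd multiple $m$ of $\ell$, equation \eqref{eq:recip} shows that $\chi_{8d}(m)$ equals $\chi_{m^*}(2d)$ if $(d,m)=1$, and it vanishes otherwise. Hence for $\Re w>1$,
\begin{equation}\label{eq:M}
\begin{split}
M(w,m):=\sumb_d\frac{\chi_{8d}(m)}{d^w}
&=\chi_{m^*}(2)\prod_{p\nmid2m}\frac{1-p^{-2w}}{1-\chi_{m^*}(p)p^{-w}}\\
&=L(w,\chi_{m^*})\sum_{u\mid2m}\frac{\mu(u)\chi_{m^*}(2u)}{u^w}\sum_{(c,2m)=1}\frac{\mu(c)}{c^{2w}}.
\end{split}
\end{equation}
For $\Re\beta_j>1/2$ and $\Re w>1$, absolute convergence gives
\begin{equation}\label{eq:ZM}
Z(B,w)=\sum_{n\text{ odd}}\frac{\tau_B(n)}{\sqrt n}M(w,n\ell).
\end{equation}

\begin{prop}\label{prop:Z}
The function $PZ$ extends holomorphically to each of the regions
\begin{align*}
\Omega&:\quad\Re w>1/2,\quad\Re\beta_j>\theta(w)\text{ for all }j,\\
\Omega'&:\quad\Re w>7/8,\quad\Re\beta_1>-1/4,\quad\Re\beta_j>1/2\text{ for }j\ge2.
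\end{align*}
In $\Omega$ we have $PZ\ll\ell^{\theta(w)+\epsilon}\|B\|^\epsilon(1+|w|)$.
\end{prop}

\begin{proof}
In both cases we start from $\Re\beta_j>1/2$, $\Re w>1$.

\emph{The region $\Omega$.} In \eqref{eq:ZM} write $n=qr$, where $r$ is the product of the primes $p\mid n$ with $p^2\nmid n\ell$, and put $h=q\ell$. Then $q$ runs over the odd integers such that $p\mid q$ implies $p^2\mid q\ell$, and $r$ runs over the squarefree integers coprime to $2h$.

Use \eqref{eq:M} with $m=hr$. If $r\equiv\kappa\pmod4$, then $m^*=\kappa h^*r$ and $\chi_{m^*}(2u)=\chi_{h^*}(2u)(\frac{2u}r)$. In particular only $u\mid2h$ contributes. The factor $(\frac{2u}r)$ and the condition $(r,2ch)=1$ combine into the Kronecker symbol $\chi(r)=(\frac Qr)$, a real character modulo $Q=8uc^2h^2$. Therefore
$$
Z(B,w)=\sum_q\frac{\tau_B(q)}{\sqrt q}\sum_{u\mid2h}\frac{\mu(u)\chi_{h^*}(2u)}{u^w}\sum_{(c,2h)=1}\frac{\mu(c)}{c^{2w}}\sum_{\kappa=\pm1}Y_{h^*,\kappa,\chi}(B,w).
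$$
Multiply by $P$ and apply Proposition \ref{prop:Y} to each term. Suppose that $\Re w\ge1/2+\delta$ and $\Re\beta_j\ge\theta(w)+\delta$. Then $\tau_B(q)\ll q^{-\theta(w)-\delta+\epsilon}$, while $|h^*|\le q\ell$. Taking $\epsilon$ small in terms of $\delta$, we find that the series is dominated by
$$
\ell^{\theta(w)+\epsilon}\|B\|^\epsilon(1+|w|)\sum_c c^{-1-\delta}\sum_qq^{-1/2-\delta/2}.
$$
The sum over $q$ is $\prod_{p\mid\ell}O(1)\prod_{p\nmid2\ell}(1+O(p^{-1-\delta}))\ll\ell^\epsilon$. This proves both assertions about $\Omega$.

\emph{The region $\Omega'$.} Expand all the $L$-functions in $Z$ except the first. Let $B'=\{\beta_2,\dots,\beta_k\}$, and let $\psi_n$ be the character modulo $16n\ell$ induced by $(\frac\cdot{n\ell})$. With $d$ in the role of $r$, we have
$$
Z(B,w)=\sum_{n\text{ odd}}\frac{\tau_{B'}(n)}{\sqrt n}\Big(\frac2{n\ell}\Big)\sum_{\kappa=\pm1}Y_{8\kappa,\kappa,\psi_n}\big(\{w-\tfrac12\},\tfrac12+\beta_1\big).
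$$
(If $k=1$, only $n=1$ occurs.) In $\Omega'$ we have $\Re(w-\frac12)>3/8>\theta(\frac12+\beta_1)$, so Proposition \ref{prop:Y} applies with the single shift $w-\frac12$. Its polar factor is $\rho(\frac12+\beta_1)\rho(w)\rho(w+\beta_1)$, which is part of the product $P(B,w)$. Since $|f|=8$, its bound depends on $n$ only through a factor $n^\epsilon$. So the series for $PZ$ converges locally uniformly in $\Omega'$.
\end{proof}

By \eqref{eq:convexity}, the series defining $Z$ is holomorphic for $\Re\beta_j>-1/4$, $\Re w>k+1$. This region, $\Omega$ and $\Omega'$ are convex, and all three contain the set $\Re\beta_j>1/2$, $\Re w>k+1$. Hence the three descriptions of $Z$ agree wherever they overlap.

\section{Comparison with the recipe}
\label{sec:comparison}

\subsection{A comparison of residues}

By Proposition \ref{prop:Z}, \eqref{eq:Z0} and \eqref{eq:Zj}, the functions $Z-Z_0$ and $Z-Z_1$ have at most simple poles along the hyperplanes $w=1$ and $w=1-\beta_1$. Their residues
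$$
K_0(B)=\Res_{w=1}\,(Z-Z_0)(B,w),\qquad K_1(B)=\Res_{w=1-\beta_1}(Z-Z_1)(B,w)
$$
are meromorphic functions of $B$ on the respective connected open sets
\begin{align*}
V_0&=\{\Re\beta_j>0\text{ for all }j\}\cup\{\Re\beta_1>-\tfrac14,\ \Re\beta_j>\tfrac12\text{ for }j\ge2\},\\
V_1&=\{0<\Re\beta_1<\tfrac14,\ \Re\beta_j>\tfrac12\Re\beta_1\text{ for }j\ge2\}.
\end{align*}
Indeed $(B,1)\in\Omega\cup\Omega'$ for $B\in V_0$, and $(B,1-\beta_1)\in\Omega$ for $B\in V_1$.

\begin{lemma}\label{lem:residues}
Both $K_0$ and $K_1$ vanish identically.
\end{lemma}

\begin{proof}
Suppose first that all $\Re\beta_j>1/2$. The terms of \eqref{eq:ZM} with $n\ell=\square$ add up to $Z_0$, by the definition of $\mathcal B^{(2d)}$. In the other terms $(n\ell)^*\ne1$. By \eqref{eq:M} and \eqref{eq:LH}, $M(w,n\ell)$ is then holomorphic for $\Re w>1/2$ and $\ll(n\ell)^\epsilon$, locally uniformly in $w$. So $Z-Z_0$ is regular at $w=1$, and $K_0(B)=0$. By the identity theorem, $K_0=0$ on $V_0$.

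Now suppose that $0<\Re\beta_1<1/4$ and that $\Re\beta_j>1/2$ for $j\ge2$. For large $\Re w$, apply \eqref{eq:fe} to the factor $L(\frac12+\beta_1,\chi_{8d})$ in each term of $Z$. Together with \eqref{eq:Zj} this gives
$$
(Z-Z_1)(B,w)=X_8(\tfrac12+\beta_1)\,(Z-Z_0)(B^{[1]},w+\beta_1).
$$
Both sides continue meromorphically in $w$ to a right half-plane containing $1-\beta_1$, the left side through $\Omega$ and the right side through $\Omega'$. Since $B^{[1]}\in V_0$, we get
$$
K_1(B)=X_8(\tfrac12+\beta_1)K_0(B^{[1]})=0.
$$
By the identity theorem, $K_1=0$ on $V_1$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Note that $\mathcal U\subset\Omega$. In $\mathcal U$ we have $|\rho(\frac12+\beta_j)|\gg1$, and $\ell^{\theta(w)+\epsilon}\le\ell^{1/4}$ once $\epsilon\le\delta$. Apply Proposition \ref{prop:Z} to $Z$, and apply Lemma \ref{lem:B}, \eqref{eq:LH} and \eqref{eq:zetabounds} to the expressions \eqref{eq:Z0} and \eqref{eq:Zj}. It follows that
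$$
G(B,w)=E(B,w)\,\Delta(B)\,\rho(w)\prod_{j=1}^k\rho(w+\beta_j)
$$
extends holomorphically to $\mathcal U$ and satisfies the bound \eqref{eq:Ebound}. By Lemma \ref{lem:divide}, it remains to check that $G$ vanishes on the hyperplanes $w=1$, $w+\beta_j=1$ and $\beta_i=\beta_j$.

Among $Z,Z_0,\dots,Z_k$, only $Z$ and $Z_0$ can have a pole along $w=1$, and only $Z$ and $Z_1$ along $w+\beta_1=1$. So $G$ vanishes on these two hyperplanes by Lemma \ref{lem:residues}. As $E$ is symmetric in the shifts, $G$ vanishes on every hyperplane $w+\beta_j=1$. Finally, $G$ vanishes where $\beta_i=\beta_j$ and $\Re w>1$, because $E$ is holomorphic there. Since $\mathcal U$ is convex, $G$ vanishes wherever $\beta_i=\beta_j$ in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $0<\delta\le\epsilon/16$ with $2\delta\le a\le1/4-2\delta$, and take $D$ so large that all $|\Re\alpha_j|\le\delta$. Use Mellin inversion on $\Re s=1$ and move to $\Re s=a$. As $\mathcal L_A(s,\chi_{8d})$ is entire,
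$$
\sum_{n\ge1}W\Big(\frac nN\Big)\frac{\tau_A(n)\chi_{8d}(n)}{\sqrt n}=\frac1{2\pi i}\int_{(a)}\breve W(s)N^s\mathcal L_{A_s}(\tfrac12,\chi_{8d})\,ds.
$$
By Mellin inversion of $\Psi$, the difference between $\mathcal S_A(D;\ell)$ and the main term of Theorem \ref{thm:main} is therefore
$$
\frac1{(2\pi i)^2}\int_{(2)}\int_{(a)}\breve W(s)\breve\Psi(w)N^sD^wE(A_s,w)\,ds\,dw.
$$
Move $s$ to the line $\Re s=1/4-2\delta$, and then move $w$ to the line $\Re w=1/2+8\delta$, where $\theta(w)=1/4-4\delta$. Throughout we have
$$
\theta(w)+\delta\le\Re(\alpha_j+s)\le1/4-\delta.
$$
By Theorem \ref{thm:E} no pole is crossed. By \eqref{eq:Ebound} and the rapid decay of $\breve W$ and $\breve\Psi$, the integral is
\[
\ll N^{1/4}D^{1/2+8\delta}\ell^{1/4}\|A\|^{\epsilon/(2C)}\ll N^{1/4}D^{1/2+\epsilon}\ell^{1/4}.\qedhere
\]
\end{proof}

\end{document}
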